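\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[width=6.5in,height=8.8in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{Upper level sets of Lelong numbers on $\mathbb P^2$ and rational nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a positive closed current of bidimension $(1,1)$ and mass one on $\mathbb P^2$. For every $\alpha$ and $d$ we determine, up to an absolute additive constant, how many points with Lelong number above $\alpha$ may have to be left out by a curve of degree $d$. This number is finite exactly when $\alpha\geq\frac1{d+1}$, and it is bounded independently of $d$ exactly down to $\alpha=\frac2{d+4}$. Between these two values it is governed by the nodes of rational curves. On $\mathbb P^n$ we prove a finiteness theorem for upper level sets, which implies that the Waldschmidt constants of finite sets form a well-ordered set.
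\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a positive closed current of bidimension $(1,1)$ on $\mathbb P^2$. Its mass is $\|T\|=\int T\wedge\omega$, where the Fubini--Study form $\omega$ is normalized so that a line has mass $1$. We write $\nu(T,x)$ for its Lelong number at $x$. If $T=[C]$ is integration over a curve, these are the degree of $C$ and the multiplicity $m_x(C)$. For $\|T\|=1$ and $0<\alpha<1$ we consider the upper level sets
\[
E_\alpha(T)=\{x:\nu(T,x)\geq\alpha\},\qquad V_\alpha(T)=\{x:\nu(T,x)>\alpha\}.
\]
By the theorem of Siu \cite{Siu}, $E_\alpha(T)$ is the union of an algebraic curve and a finite set.

Coman \cite{Com} began the study of how nearly $V_\alpha(T)$ fits on a curve of given degree. Put
\[
N(\alpha,d)=\sup_{\|T\|=1}\ \min_{\deg C\leq d}\ |V_\alpha(T)\setminus C|,
\]
where the curve $C$ may be reducible. He proved that $N(\frac12,1)\leq1$ and $N(\frac25,2)\leq 1$. Ki\c sisel and Yazici obtained $N(\frac13,3)\leq2$ in \cite{KY} and $N(\frac3{d+5},d)\leq2$ in \cite{KY3}, where they ask whether $N(\frac2{d+3},d)\leq2$. The equality $N(\frac2{d+2},d)=0$ is a form of Chudnovsky's inequality \cite{Chu,Dem82,EV}, which H\`a and Sivakumar \cite{HaS} have recently proved in all dimensions. See \cite{CT,Hef,KY2} for related results, some of them on other manifolds.

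These bounds for $N(\alpha,d)$ all concern $\alpha\geq\frac2{d+3}$, where the extremal currents come from unions of lines. Here we treat every $\alpha$. It turns out that for smaller $\alpha$ lines give way to irreducible rational curves. Let
\[
q(e,d)=\binom{e-1}2-\binom{d+2}2+1 .
\]
This is the number of nodes of a rational nodal curve of degree $e$, less the number of general points through which a curve of degree $d$ can be drawn. Our main result is as follows.

\begin{thm}\label{main}
Let $d\geq1$ and $0<\alpha<1$, and let $e$ be the integer with $e<\frac2\alpha\leq e+1$.
\begin{itemize}
\item[(a)] $N(\alpha,d)$ is finite if and only if $\alpha\geq\frac1{d+1}$, that is, $e\leq 2d+1$. In that case $N(\alpha,d)=0$ for $e\leq d+1$, $N(\alpha,d)=1$ for $e=d+2$, and $q(e,d)\leq N(\alpha,d)\leq q(e+1,d)$ for $e\geq d+3$.
\item[(b)] There is an absolute constant $d_0$ such that, for $d\geq d_0$ and $d+3\leq e\leq 2d+1$,
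\[
\max\{q(e,d),3\}\ \leq\ N(\alpha,d)\ \leq\ q(e,d)+4 .
\]
The left inequality is an equality if $\frac2\alpha\leq e+\frac25$.
\end{itemize}
\end{thm}

The two parts together give $N(\alpha,d)=q(e,d)+O(1)$ for all $d$ and $d+3\leq e\leq 2d+1$. For $d\geq d_0$ they also give the optimal threshold for almost every prescribed number $k$ of exceptional points. The least $\alpha$ with $N(\alpha,d)\leq k$ is
\begin{itemize}
\item $\frac2{d+4}$, if $5\leq k\leq d+2$;
\item $\frac2{e+1}$, if $q(e,d)+4\leq k<q(e+1,d)$ and $d+4\leq e\leq2d$;
\item $\frac1{d+1}$, if $k\geq\frac12(3d^2-5d)+4$.
\end{itemize}
We do not compute $d_0$, and for $\frac2\alpha>e+\frac25$ we do not decide between the at most five values allowed by (b). The lower bound is not always attained there (Remark \ref{last}).

Two further results hold in every dimension. The first extends the optimal threshold $\frac1{d+1}$ to $\mathbb P^n$. For $d=1$ this goes back to \cite{Com}, with a single exceptional point.

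\begin{thm}\label{Pn}
If $T$ is a positive closed current of bidimension $(1,1)$ and mass one on $\mathbb P^n$, then $|V_\alpha(T)\setminus C|<2/\alpha^2$ for some curve $C$ of degree less than $1/\alpha$.
\end{thm}

For the second, call a subset of $\mathbb P^n$ \emph{$\alpha$-admissible} if it lies in $E_\alpha(T)$ for some positive closed current $T$ of bidegree $(1,1)$ and mass one.

\begin{thm}\label{acc}
For every $n$ and $0<\alpha\leq1$ there are integers $h,D$ and $\varepsilon>0$ such that
\begin{itemize}
\item[(a)] a set is $\alpha$-admissible as soon as all its subsets with at most $h$ points are;
\item[(b)] every $\alpha$-admissible set lies in an $\alpha$-admissible algebraic set cut out by forms of degree at most $D$;
\item[(c)] every $(\alpha-\varepsilon)$-admissible set is $\alpha$-admissible.
\end{itemize}
In particular, there is no infinite strictly decreasing sequence of Waldschmidt constants of finite subsets of $\mathbb P^n$.
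\end{thm}

The initial part of this well-ordered set is studied for $n=2$ in \cite{Far}.

The proofs in \cite{Com,KY,KY3} construct plurisubharmonic functions with prescribed poles. We instead fix a finite subset of $V_\alpha(T)$ and replace $T$ by a current of least mass with the required Lelong numbers on it. Minimality bounds the degree of the curves that have large coefficients (Lemma \ref{round}). The main step is Proposition \ref{rigid}: when there are many points, nearly all of them are singular points of one reduced curve, whose degree is the integer part of the mass or one less. Vanishing theorems were first applied to such questions in \cite{EV}, and self-intersection inequalities were applied to level sets in \cite{Dem92,CT}.

\section{Preliminaries}

All currents below are positive and closed, and they have bidimension $(1,1)$ unless stated otherwise. The \emph{coefficient} of an irreducible curve in $T$ is the generic Lelong number of $T$ along it. By \cite{Siu}, $T=\sum c_i[C_i]+T_0$, where the $c_i$ are the nonzero coefficients of $T$ and all coefficients of $T_0$ vanish. We use freely that $\nu(T,x)\leq\|T\|$, that currents of bounded mass form a weakly compact set, and that $T\mapsto\nu(T,x)$ is upper semicontinuous. The empty curve has degree $0$.

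If $A$ is a reduced plane curve of degree $a\geq1$ with $u$ components, the genus formula gives
\begin{equation}\label{genus}
|\Sing A|\leq\sum_x\binom{m_x(A)}2\leq\binom{a-1}2+u-1\leq\binom a2 .
\end{equation}

The next example supplies all the lower bounds in Theorem \ref{main}.

\begin{ex}\label{low}
If $\alpha<\frac1{d+1}$ and $A$ is irreducible of degree $d+1$, then $V_\alpha\big(\frac1{d+1}[A]\big)=A$. Hence $N(\alpha,d)=\infty$. In the remaining cases we take $T=\frac1e[A]$ with $A$ reduced of degree $e$, so that $\Sing A\subset V_\alpha(T)$.

Let $A$ consist of $e$ general lines. Each of them carries $e-1$ nodes, so by B\'ezout's theorem no curve of degree $e-2$ contains $\Sing A$. Thus $N(\alpha,d)\geq1$ for $e=d+2$. Since two points can be covered by one more line, $N(\alpha,d)\geq3$ for $e=d+3$.

Now let $e\geq d+3$, and let $A$ be an irreducible rational curve of degree $e$ with $\binom{e-1}2$ nodes. As $(e-1)(e-2)>de$, no curve of degree $d$ contains all the nodes. So some $M=\binom{d+2}2$ of them lie on no curve of degree $d$. The curves $A$ form an irreducible family whose monodromy is the full symmetric group of the nodes (see \cite{Har}). The variety of pairs consisting of such a curve and $M$ of its nodes is therefore irreducible, and the pairs whose $M$ nodes lie on a curve of degree $d$ form a proper subvariety. For general $A$ it follows that a curve of degree $d$ contains at most $M-1$ nodes. Hence $N(\alpha,d)\geq q(e,d)$.
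\end{ex}

For the upper bounds we need the following known results.

\begin{pro}[Proposition 2.1 in \cite{Com}]\label{coman}
Let $T$ be a current on $\mathbb P^n$. Let $u\in PSH(\mathbb C^n)$ be locally bounded outside a finite set, with $u\leq\gamma\log\|z\|+O(1)$ at infinity and $u\leq\alpha_j\log\|z-x_j\|+O(1)$ near distinct points $x_1,\dots,x_k$. Then $\sum\alpha_j\nu(T,x_j)\leq\gamma\|T\|$.
\end{pro}

The next inequalities are due to Demailly \cite{Dem92} and M\'eo \cite{Meo}. We recall their derivation.

\begin{lem}\label{ineq}
Let $T$ be a current on $\mathbb P^n$ and let $F$ be a finite set.
\begin{itemize}
\item[(a)] If all coefficients of $T$ are at most $\theta$, then $\sum_{x\in F}\nu(T,x)(\nu(T,x)-\theta)\leq\|T\|^2$.
\item[(b)] If $n=2$ and the components of the curve $C$ have coefficient $0$ in $T$, then $\sum_{x\in F}m_x(C)\nu(T,x)\leq\|T\|\deg C$.
\end{itemize}
\end{lem}

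\begin{proof}
By \cite{Meo} there is a current $\Theta$ of bidegree $(1,1)$ with the same mass and the same Lelong numbers as $T$; for $n=2$ take $\Theta=T$. For $c,\epsilon>0$, the regularization theorem of \cite{Dem92} gives a current $\Theta'$ of bidegree $(1,1)$ and mass at most $\|T\|+\epsilon$ which is smooth outside $E_c(T)$ and has $\nu(\Theta',x)=\max\{\nu(T,x)-c,0\}$.

In (a) the set $E_c(T)$ is finite for $c>\theta$. Apply Proposition \ref{coman} to a potential of $\Theta'$ in an affine chart containing $F$, and let $c\to\theta$, $\epsilon\to0$. In (b) no component of $C$ lies in $E_c(T)$. So the measure $\Theta'\wedge[C]$ is defined, and its mass at $x$ is at least $m_x(C)\nu(\Theta',x)$. Let $c,\epsilon\to0$.
\end{proof}

\begin{thm}[Skoda, Nadel, Waldschmidt; see \cite{Dem12,Dem82}]\label{L2}
Let $T$ be a current of bidegree $(1,1)$ on $\mathbb P^n$ with multiplier ideal sheaf $\mathcal I(T)$.
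\begin{itemize}
\item[(a)] The zero set of $\mathcal I(T)$ contains $E_n(T)$ and is contained in $E_1(T)$.
\item[(b)] $H^1(\mathbb P^n,\mathcal O(k)\otimes\mathcal I(T))=0$ whenever $\|T\|<k+n+1$.
\item[(c)] If $\nu(T,\cdot)\geq1$ on a finite set $S$, then for every $k\geq1$ some nonzero form of degree at most $(k+n-1)\|T\|$ vanishes to order at least $k$ on $S$.
\end{itemize}
\end{thm}

Finally, it will be enough to deal with finite sets.

\begin{lem}\label{finite}
Let $V\subset\mathbb P^n$. If every finite subset of $V$ has at most $k$ points outside some curve of degree at most $d$, then the same is true of $V$.
\end{lem}

\begin{proof}
The effective $1$-cycles of degree at most $d$ form a compact space. For finite $S\subset V$, those whose support misses at most $k$ points of $S$ form a nonempty closed subset, which shrinks as $S$ grows. A cycle common to all these subsets has the required property.
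\end{proof}

\section{Proof of the Main Result}

Let $S\subset\mathbb P^n$ be a nonempty finite set. By compactness, among the currents with Lelong number at least $2$ at every point of $S$ there is one of least mass. We call it \emph{minimal} for $S$.

\begin{lem}\label{round}
Let $T$ be minimal for $S$. Let $B$ be the union of the curves with coefficient greater than $1$ in $T$, and let $B'$ be the union of those with coefficient greater than $\frac23$. Then $2\deg B\leq\|T\|$ and $\deg B'\leq\|T\|$.
\end{lem}

\begin{proof}
Let $G$ be $2[B]$ or $[B']$. For small $\epsilon>0$ the current $T_\epsilon=T+\epsilon(T-G)$ is positive. Let $x\in S$. If $\nu(T,x)=2$, then $m_x(B)\leq1$ and $m_x(B')\leq2$. So $\nu(G,x)\leq2$ and $\nu(T_\epsilon,x)\geq2$. If $\nu(T,x)>2$, then $\nu(T_\epsilon,x)>2$ for small $\epsilon$. Minimality now gives $\|T_\epsilon\|\geq\|T\|$, which says that $\|G\|\leq\|T\|$.
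\end{proof}

After $B$ is removed, all coefficients are at most $1$. We first give a rough count for such currents.

\begin{lem}\label{count}
Let $f$ be an integer, and let $T$ be a current on $\mathbb P^2$ with $\|T\|<f+1$ and all coefficients at most $1$. If $\nu(T,\cdot)\geq2$ on a nonempty finite set $F$, then $|F|\leq\binom f2$.
\end{lem}

\begin{proof}
Note that $f\geq2$. Choose forms $P_j$ of equal degree whose common zero set is $F$, and let $Q$ be the current with potential $\log\sum|P_j|^2$. For small $\epsilon>0$ the current $T_\epsilon=(1-\epsilon)T+\epsilon Q$ has mass less than $f+1$, Lelong number at least $2$ on $F$, and coefficients at most $1-\epsilon$. By Theorem \ref{L2}(a), $\mathcal I(T_\epsilon)$ defines a finite scheme containing $F$. By Theorem \ref{L2}(b), its length is at most $h^0(\mathcal O(f-2))=\binom f2$.
\end{proof}

The next proposition describes the currents that come close to this bound.

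\begin{pro}\label{rigid}
There is an absolute constant $f_0$ with the following property. Let $T$, $F$ and $f\geq f_0$ be as in Lemma \ref{count}. Suppose that $|F|\geq\binom{f-1}2$, and that the union $\Gamma$ of the curves with coefficient greater than $\frac23$ has degree at most $f$. Then there is a reduced curve $A$ for which one of the following holds:
\begin{itemize}
\item[(i)] $\deg A=f$, $|F\setminus\Sing A|\leq4$ and $|F\setminus A|\leq1$;
\item[(ii)] $\deg A=f-1$, at least $\frac9{10}f$ components of $A$ are lines, $|F\setminus\Sing A|\leq\frac1{10}f$ and $|F\setminus A|\leq4$.
\end{itemize}
If moreover $\|T\|\leq f+\frac25$, then $F\subset\Sing A$ in case \textup{(i)} and $|F\setminus A|\leq1$ in case \textup{(ii)}.
\end{pro}

\begin{proof}
The symbols $O$ and $o$ refer to $f\to\infty$ and are uniform in $T$ and $F$. Let $C_i$ be the components of $\Gamma$, with degrees $d_i$ and coefficients $1-\epsilon_i$, where $0\leq\epsilon_i<\frac13$. Put $g=\deg\Gamma$ and $t=\|T\|$, and write
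\[
T=U+W,\qquad U=\sum(1-\epsilon_i)[C_i].
\]

\textbf{Step 1.} \emph{Most points of $F$ are double points of $\Gamma$.} Put $\mu_x=\nu(U,x)$ and $\rho_x=\nu(W,x)$. Summing over $F$, Lemma \ref{ineq} gives
\[
\sum\mu_x(\mu_x-1)\leq\|U\|^2,\qquad 2\sum\mu_x\rho_x\leq2\|U\|\,\|W\|,\qquad\sum\rho_x(\rho_x-\tfrac23)\leq\|W\|^2 .
\]
The three summands at $x$ add up to $\nu(T,x)(\nu(T,x)-1)+\frac13\rho_x\geq2+\frac13\rho_x$. Hence
\begin{equation}\label{rho}
\sum_{x\in F}\rho_x\leq3(t^2-2|F|)\leq3\big((f+1)^2-(f-1)(f-2)\big)<15f .
\end{equation}
Split $F$ into $F_1,F_2,F_3$ according as $m_x(\Gamma)$ is at most $1$, equal to $2$, or at least $3$. On $F_1$ we have $\rho_x\geq1$, so $|F_2|+|F_3|\geq\binom{f-1}2-15f$. On the other hand \eqref{genus} gives $|F_2|+3|F_3|\leq\binom g2\leq\binom f2$. It follows that
\[
|F_3|=O(f),\qquad 2|F_2|=f^2-O(f),\qquad g=f-O(1).
\]

\textbf{Step 2.} \emph{The mass of $W$ is bounded.} Put $s_i=\sum_{x\in F_2}m_x(C_i)$. By \eqref{genus} for $C_i$ and B\'ezout's theorem,
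\[
s_i=\sum_{x\in F_2}m_x(C_i)\big(m_x(\Gamma)-1\big)\leq d_i(d_i-1)+d_i(g-d_i)\leq d_if .
\]
Thus the numbers $\Delta_i=d_if-s_i$ are nonnegative, and
\begin{equation}\label{Delta}
\sum\Delta_i=gf-2|F_2|=O(f).
\end{equation}
For $x\in F_2$ we have
\begin{equation}\label{node}
\rho_x\geq2-\mu_x=\sum\epsilon_im_x(C_i).
\end{equation}
Summing over $F_2$ and using \eqref{rho}, we get $\sum\epsilon_is_i<15f$. With \eqref{Delta} this yields $\sum\epsilon_id_i=O(1)$. Therefore $\|W\|=t-g+\sum\epsilon_id_i=O(1)$. Lemma \ref{ineq}(a) now shows that $|F_1|\leq3\|W\|^2=O(1)$.

\textbf{Step 3.} \emph{The curve $A$.} By \eqref{node} and Lemma \ref{ineq}(b), $\epsilon_is_i\leq d_i\|W\|$. So if $\epsilon_i>f^{-2/3}$, then $s_i=O(d_if^{2/3})$, and $\Delta_i\geq\frac12d_if$ for large $f$. By \eqref{Delta}, the union $\Gamma'$ of these components has degree $O(1)$. Hence it contains $O(f^{2/3})$ points of $F_2$.

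Let $A$ be the union of the other components of $\Gamma$, and put $a=\deg A\leq f$. A point of $F\setminus\Sing A$ lies in $F_1$, in $F_2\cap\Gamma'$, or in $\Sing\Gamma'$. Consequently
\[
|F\setminus\Sing A|=O(f^{2/3}),\qquad|\Sing A|\geq\binom{f-1}2-O(f^{2/3}).
\]
By \eqref{genus}, either $a=f$ or $a=f-1$. In the first case $A=\Gamma$. In the second case \eqref{genus} shows that $A$ has $u=f-O(f^{2/3})$ components, and at least $2u-a=f-O(f^{2/3})$ of them are lines.

\textbf{Step 4.} \emph{A sharp bound for the residual mass.} Write
\[
T=\sum_{C_i\subset A}(1-\epsilon_i)[C_i]+R,\qquad\eta=\sum_{C_i\subset A}\epsilon_id_i,\qquad\delta=t-a .
\]
Then $r:=\|R\|=\delta+\eta=O(1)$. Split $R=R_0+R_1$, where $R_0$ is the sum of the terms of the Siu decomposition of $R$ with coefficient greater than $f^{-1/3}$. Let $r_0,r_1$ be the two masses. The support $Z$ of $R_0$ is a curve of degree $O(f^{1/3})$ which contains $\Gamma'$ and has no component in common with $A$. So $\sum_{x\in Z}m_x(A)=O(f^{4/3})$.

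At a point $x\in F_2\setminus Z$ we have $m_x(A)=2$ and $\nu(R_1,x)\geq\sum_{C_i\subset A}\epsilon_im_x(C_i)$. We apply Lemma \ref{ineq}(b) to $R_1$ and $A$. Since $\epsilon_i\leq f^{-2/3}$ for $C_i\subset A$, we obtain
\[
fr_1\geq2\sum_{C_i\subset A}\epsilon_i(d_if-\Delta_i)-2f^{-2/3}\sum_{x\in Z}m_x(A)\geq2f\eta-O(f^{2/3}).
\]
Thus $r_1\geq2\eta-o(1)$. As $r+r_0=2\delta+2\eta-r_1$, this proves
\begin{equation}\label{key}
r+r_0\leq2\delta+o(1).
\end{equation}

\textbf{Step 5.} \emph{The remaining points.} Put $w=f+1-a\in\{1,2\}$, so that $\delta<w$. Let $X=F\setminus\Sing A$ if $w=1$, and $X=F\setminus A$ if $w=2$. In both cases $\nu(R,\cdot)\geq w$ on $X$.

Let $L$ be the line through two points $x\neq x'$, and let $c$ be its coefficient in $R$. Lemma \ref{ineq}(b) for $R-c[L]$ gives
\begin{equation}\label{two}
\nu(R,x)+\nu(R,x')\leq r+c .
\end{equation}
Here $c\leq1$ always, and $c\leq\frac23$ if $w=1$, because then $A=\Gamma$.

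Suppose that $|X|\geq2$. Then \eqref{two} gives $r\geq\frac43w$, and \eqref{key} gives $r_0\leq\frac23w+o(1)$. Put $y=w-r_0\geq\frac13-o(1)$. We have $\nu(R_1,\cdot)\geq y$ on $X$, while $r_1\leq2y+o(1)$ by \eqref{key}. Lemma \ref{ineq}(a) for $R_1$ yields
\[
|X|\,y\,(y-f^{-1/3})\leq(2y+o(1))^2 .
\]
Hence $|X|\leq4$ for large $f$. If $w=1$, then $r\leq2+o(1)$, so by \eqref{two} at most one point satisfies $\nu(R,x)\geq2$. Thus $|F\setminus A|\leq1$. This proves (i) and (ii).

Finally let $t\leq f+\frac25$. If $w=1$, then $r\leq\frac45+o(1)<1$, so $X$ is empty. If $w=2$, then $r\leq\frac{14}5+o(1)<3$, so $|X|\leq1$ by \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Example \ref{low}, only the upper bounds for $e\leq2d+1$ remain. By Lemma \ref{finite}, it suffices to prove them for a nonempty finite subset $S$ of an upper level set $V_\alpha$. Let $T$ be minimal for $S$. Comparison with a multiple of the original current shows that $\|T\|<\frac2\alpha\leq e+1$.

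Let $B$ be the curve of Lemma \ref{round}, and put
\[
b=\deg B,\qquad f=e-b,\qquad F=S\setminus B .
\]
Then $2b\leq e$, so $b\leq d$ and $f\geq\frac e2$. Let $T'$ be obtained from $T$ by deleting the terms of its Siu decomposition that are supported on $B$. Its coefficients are at most $1$, its Lelong numbers on $F$ are at least $2$, and $\|T'\|\leq\|T\|-b<f+1$. By Lemma \ref{round}, the curves with coefficient greater than $\frac23$ in $T'$ have total degree at most $f$.

(a) By Lemma \ref{count}, $|F|\leq\binom{e-b}2$. We add to $B$ a curve of degree $d-b$ through $\binom{d-b+2}2-1$ points of $F$, or through all of them if there are fewer. If $e\leq d+1$, no point is left. If $e\geq d+2$, the number of points left is at most
\[
\binom{e-b}2-\binom{d-b+2}2+1=q(e+1,d)-b(e-d-2)\leq q(e+1,d).
\]
Since $q(d+3,d)=1$, this proves (a).

(b) Put $\sigma=e-d-3\geq0$. For a curve $\Lambda$ of degree $\gamma\leq d$, define
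\[
\kappa(\Lambda)=|S\setminus\Lambda|-\binom{e-\gamma-1}2-\gamma\sigma .
\]
A direct computation gives $|S\setminus\Lambda|-\binom{d-\gamma+2}2+1=q(e,d)+\kappa(\Lambda)$. So, as in (a), $\Lambda$ can be completed to a curve of degree at most $d$ which misses at most $\max\{q(e,d)+\kappa(\Lambda),0\}$ points of $S$. It is therefore enough to find $\Lambda$ with $\kappa(\Lambda)\leq4$ and, when $\frac2\alpha\leq e+\frac25$, with
\begin{equation}\label{goal}
\kappa(\Lambda)\leq0\ \text{ if }\sigma\geq1,\qquad\kappa(\Lambda)\leq2\ \text{ if }\sigma=0 .
\end{equation}
We may assume that $\kappa(B)>0$. Then $|F|>\binom{f-1}2+b\sigma$, and for large $d$ Proposition \ref{rigid} applies to $T'$ and $F$. Its last assertion applies too when $\frac2\alpha\leq e+\frac25$. Let $A$ be the curve it provides, and put $Y=F\setminus\Sing A$.

In each case below we choose a union $A'$ of components of $A$, and we let $\Lambda$ be the union of $B$ and the other components of $A$. Then
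\[
S\setminus\Lambda\subset\Sing A'\cup(Y\cap A')\cup(F\setminus A).
\]
Each point of $Y$ lies on at most one component of $A$.

\textbf{Case 1.} $\deg A=f$ and $\sigma\geq1$. Adjoin the components of $A$ to $B$ in order of increasing degree, for as long as the total degree stays at most $d$. Call the result $\Lambda$. The remaining curve $A'$ has degree $e-\gamma>0$. Let $u'$ be its number of components.

We claim that $u'-1\leq\gamma\sigma$. Assume that $u'\geq2$, and let $z$ be the least degree of a component of $A'$. Then $\gamma+z\geq d+1$ and $\gamma+u'z\leq e$. Since $e\leq2d+1$, we have $\gamma\geq1$, and so $\gamma z\geq\gamma+z-1\geq d\geq3$. Moreover $(u'-1)z\leq\sigma+2\leq3\sigma$. The claim follows.

By \eqref{genus} we now get $\kappa(\Lambda)\leq|Y|\leq4$. When $\frac2\alpha\leq e+\frac25$ the set $Y$ is empty, and \eqref{goal} holds.

\textbf{Case 2.} $\deg A=f$ and $\sigma=0$. Any $A'$ of degree at least $3$ gives $\gamma\leq d$. If $A$ has a component of degree at least $3$, take it as $A'$. Then $\kappa(\Lambda)\leq|Y|$, and we conclude as in Case 1.

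Otherwise $A$ consists of lines and conics, at most four of which meet $Y$. Let $A'$ consist of three lines or of two conics that do not meet $Y$. Then $|\Sing A'|\leq\binom{\deg A'-1}2+2$, so $\kappa(\Lambda)\leq2+|F\setminus A|\leq3$. When $\frac2\alpha\leq e+\frac25$ the set $F\setminus A$ is empty, and \eqref{goal} holds.

\textbf{Case 3.} $\deg A=f-1$. At least $\frac45f$ components of $A$ are lines that do not meet $Y$. We check that $\sigma+2\leq\frac45f$. This is clear for $\sigma=0$. If $\sigma\geq1$, then by \eqref{genus}
\[
b\leq b\sigma<|F|-\binom{f-1}2\leq|Y|\leq\frac f{10},
\]
and so $\sigma+2=e-d-1\leq\frac e2\leq\frac{11}{20}f$.

Let $A'$ consist of $\sigma+2$ of these lines. Then $\gamma=d$ and $|\Sing A'|\leq\binom{\sigma+2}2=\binom{e-d-1}2$. Hence $\kappa(\Lambda)\leq|F\setminus A|-d\sigma\leq4$. When $\frac2\alpha\leq e+\frac25$ we have $|F\setminus A|\leq1$, and \eqref{goal} holds.
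\end{proof}

\begin{rem}\label{last}
At the other end of the interval the lower bound is not attained: $N(\frac2{e+1},d)\geq q(e,d)+2$ for $e\geq d+3$. Let $S$ consist of the nodes of the general rational curve $A$ of Example \ref{low} and two general points of $A$. A curve of degree $d$ still contains at most $\binom{d+2}2-1$ points of $S$. Let $L$ be the line through the two new points. On the blow-up of $S$ the strict transforms satisfy
\[
\tilde A^2=-e^2+6e-6,\qquad\tilde A\cdot\tilde L=e-2,\qquad\tilde L^2=-1 .
\]
Thus $(\tilde A+(e-2)\tilde L)^2=2e-2>0$, and so $\tilde A+\tilde L$ is big. Since $A+L$ has degree $e+1$ and multiplicity $2$ on $S$, some effective $\mathbb Q$-divisor of degree less than $e+1$ has multiplicity at least $2$ on $S$. Normalized to mass one, it has $S\subset V_{2/(e+1)}$.
\end{rem}

\section{Higher Dimensions}

\begin{proof}[Proof of Theorem \ref{Pn}]
Let $S\subset V_\alpha(T)$ be finite and nonempty, and let $T_1$ be minimal for $S$. Then $\|T_1\|<\frac2\alpha$, so the curve $B$ of Lemma \ref{round} has degree less than $\frac1\alpha$. Delete from $T_1$ the terms supported on $B$, and apply Lemma \ref{ineq}(a) with $\theta=1$. This gives $2|S\setminus B|<4/\alpha^2$. Lemma \ref{finite} completes the proof.
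\end{proof}

For Theorem \ref{acc} we use a Noetherian property found by Cohen and, independently, by Aschenbrenner, Hillar and Sullivant. It gives no bounds for $h$, $D$ or $\varepsilon$. Let $\mathcal R$ be the polynomial ring in the coordinates of an infinite sequence of vectors $z_1,z_2,\ldots\in\mathbb C^{n+1}$. An ideal of $\mathcal R$ is \emph{symmetric} if it is stable under permutations of the vectors.

\begin{thm}[see \cite{HiS}]\label{sym}
Every symmetric ideal of $\mathcal R$ is generated by the orbits of finitely many polynomials. Equivalently, every ascending chain of symmetric ideals stabilizes.
\end{thm}

\begin{proof}[Proof of Theorem \ref{acc}]
By weak compactness, a set is $\alpha$-admissible if and only if all its finite subsets are. A finite set $S$ is $\alpha$-admissible if and only if, for every $k\geq1$, some nonzero form $P_k$ of degree $\lfloor(k+n-1)/\alpha\rfloor$ vanishes to order at least $k$ on $S$. One direction is Theorem \ref{L2}(c). For the other, take a weak limit of the currents $\frac1{\deg P_k}[P_k=0]$.

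Let $Y_\alpha$ be the set of sequences $(z_j)$ whose nonzero terms represent an $\alpha$-admissible set. For fixed $k$ and $l$, the existence of a nonzero form of the above degree whose derivatives of order less than $k$ vanish at $z_1,\dots,z_l$ is expressed by the vanishing of minors. Zero vectors impose no condition, since the degree is at least $k$. Hence $Y_\alpha$ is the zero set of its ideal $J_\alpha\subset\mathcal R$, and this ideal is symmetric. By Theorem \ref{sym}, it is generated by the orbits of finitely many polynomials $G_i(z_1,\dots,z_h)$. Let $D$ bound their degrees.

It follows that a set $Z$ is $\alpha$-admissible if and only if the $G_i$ vanish on all $h$-tuples of vectors in the cone over $Z$. This proves (a).

By Zorn's lemma, every $\alpha$-admissible set lies in a maximal one, say $Z$. In each $G_i$ substitute a variable vector $z$ for some of the arguments, and fixed vectors of the cone over $Z$ for the others. We obtain polynomials in $z$ of degree at most $D$ which vanish on that cone. If all of them vanish at some $z\neq0$, then $Z\cup\{[z]\}$ is $\alpha$-admissible, so $[z]\in Z$. Their homogeneous components therefore cut out $Z$. This proves (b).

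Let $\alpha_j$ increase strictly to $\alpha$. The ideals $J_{\alpha_j}$ form an ascending chain, which is constant from some index $j_0$ on. An $\alpha_{j_0}$-admissible set is then $\alpha_j$-admissible for all $j$, and a weak limit shows that it is $\alpha$-admissible. This proves (c).

The Waldschmidt constant of a nonempty finite set $S$ is $\widehat\alpha(S)=\lim d_k/k=\inf d_k/k\geq1$, where $d_k$ is the least degree of a nonzero form vanishing to order $k$ on $S$. By Theorem \ref{L2}(c) and the weak limit argument above, $S$ is $\alpha$-admissible exactly when $\widehat\alpha(S)\leq1/\alpha$. So (c) says that for each $c\geq1$ some interval $(c,c+\varepsilon')$ contains no Waldschmidt constant. This excludes infinite strictly decreasing sequences.
\end{proof}

\end{document}
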